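\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ON}{\textnormal{O'N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Groups recognisable by unlabelled prime graphs]{Infinitely many groups are recognisable by the isomorphism types of their prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

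\begin{abstract}
A finite group $G$ is recognisable by the isomorphism type of its prime graph if it is the only finite group whose prime graph is isomorphic, as an unlabelled graph, to that of $G$. Eighteen such groups were known, all of them simple; eight are the sporadic groups found by Lee and Popiel. We show that there are infinitely many simple examples and infinitely many non-simple examples, which answers two questions of Chen, Maslova and Zinov'eva. More precisely, we decide recognisability for all almost simple groups with socle $\PSL_n(2)$ or $\PSU_n(2)$ with $n\geq 27$ odd, and give an exact arithmetic criterion for $\PSL_n(2)$ with $n\geq 28$ even. We also extend the Lee--Popiel classification to all almost simple groups with sporadic socle except $\mathrm{Fi}_{24}$, obtaining one new recognisable group, $\Aut(\ON)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``group'' means ``finite group''.

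Let $\pi(G)$ be the set of primes dividing the order of a group $G$. The \emph{prime graph}, or \emph{Gruenberg--Kegel graph}, $\Gamma(G)$ has vertex set $\pi(G)$, and distinct vertices $r$ and $s$ are adjacent when $rs$ is the order of an element of $G$. We call $G$ \emph{recognisable by the isomorphism type of its prime graph}, or just \emph{recognisable}, if an isomorphism of abstract graphs $\Gamma(H)\cong\Gamma(G)$ forces $H\cong G$. We call $G$ \emph{unrecognisable} if infinitely many pairwise non-isomorphic groups $H$ satisfy $\Gamma(H)\cong\Gamma(G)$. By a theorem of Cameron and Maslova \cite{CM}, every recognisable group is almost simple.

Examples have been scarce. The first, $\mathrm{J}_4$, is due to Zavarnitsine \cite{Z06}. Cameron and Maslova \cite{CM} added ${}^2\mathrm{G}_2(27)$ and $\mathrm{E}_8(2)$. Lee and Popiel \cite{LP} proved that exactly eight sporadic groups are recognisable and that the others are unrecognisable. Chen, Maslova and Zinov'eva \cite{CMZ} then added ${}^2\mathrm{E}_6(2)$ and $\mathrm{E}_8(q)$ for $q\in\{3,4,5,7,8,9,17\}$. To our knowledge, these eighteen groups are the only examples in the literature. All are simple, and all have prime graphs with at least three connected components. Problems 1 and 2 of \cite{CMZ} ask whether any other simple group is recognisable, and whether any non-simple group is.

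Our main result answers both questions. We write $\PSU_n(2).2$ for the extension of $\PSU_n(2)$ by its field automorphism of order $2$.

\begin{theorem}\label{thm:odd}
Let $n\geq 27$ be odd, and let $G$ be an almost simple group with socle $\PSL_n(2)$ or $\PSU_n(2)$. Then $G$ is recognisable by the isomorphism type of its prime graph if and only if one of the following holds:
\begin{itemize}
\item[(i)] $G\cong\PSL_n(2)$ and $2^n-1$ is not prime;
\item[(ii)] $G\cong\PSU_n(2)$ and $(2^n+1)/3$ is not prime;
\item[(iii)] $G\cong\PSU_n(2).2$ and $3$ divides $n$.
\end{itemize}
In all other cases $G$ is unrecognisable.
\end{theorem}

The arithmetic conditions in (i)--(iii) all hold when $n\equiv 3\pmod 6$.

\begin{corollary}
Infinitely many simple groups, and infinitely many non-simple groups, are recognisable by the isomorphism types of their prime graphs.
\end{corollary}

In even dimension the answer for linear groups involves a different arithmetic condition.

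\begin{theorem}\label{thm:even}
Let $n\geq 28$ be even. Then $\PSL_n(2)$ is recognisable by the isomorphism type of its prime graph if the following condition holds, and is unrecognisable otherwise.
\begin{itemize}
\item[$(*)$] For every $k\in\{1,\dots,n-1\}$ there exist $j\in\{n-1,n\}$ and $I\subseteq\{0,\dots,j-1\}$ with $k-(n-j)\leq |I|\leq k$ such that $\sum_{i\in I}2^i$ is divisible by a primitive prime divisor of $2^j-1$.
\end{itemize}
Condition $(*)$ holds whenever $6$ divides $n$, and fails for $n=62$. The group $\Aut(\PSL_n(2))$ is unrecognisable.
\end{theorem}

We also extend the theorem of Lee and Popiel from the sporadic groups to their automorphism groups, with one exception.

\begin{theorem}\label{thm:spor}
Let $G\not\cong\mathrm{Fi}_{24}$ be an almost simple group with sporadic socle. Then $G$ is recognisable by the isomorphism type of its prime graph if it is one of
\[
\mathbb{B},\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathrm{J}_4,\ \mathrm{Ly},\ \mathbb{M},\ \ON,\ \mathrm{Th},\ \Aut(\ON),
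\]
and is unrecognisable otherwise.
\end{theorem}

The simple groups in Theorem~\ref{thm:spor} are covered by \cite[Theorem~1.1]{LP}, which we use and do not reprove.

The closest earlier work on these groups concerns \emph{labelled} prime graphs. Khosravi and Moradi \cite{KM} studied the composition factors of groups with the same labelled graph as $\PSL_n(2)$ or $\PSU_n(2)$. Zavarnitsine \cite{Z10} proved that $\PSL_{16}(2)$ is determined by its labelled graph, and Khosravi \cite{Kh} studied the labelled graphs of automorphism groups of sporadic groups.

In place of labels we use the size of the largest coclique through each vertex, an invariant used by Vasil'ev \cite{V15} for recognition by element orders. Because of the exceptions in Zsigmondy's theorem, the prime graphs of $\PSL_n(2)$ and $\PSU_n(2)$ have only five vertices that lie in no coclique of size $7$. Almost every competing group has at least six.

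\begin{remark}
We do not treat $n<27$, and we do not decide recognisability for unitary groups of even dimension. We also leave $\mathrm{Fi}_{24}$ open. It would be unrecognisable if an element of order $29$ in $\mathrm{Fi}_{24}'$ had no eigenvalue $1$ on some non-zero module in characteristic $2$, and we have not been able to exclude this.
\end{remark}

\section{Preliminaries}

We write $t(G)$ for the largest size of a coclique in $\Gamma(G)$, and $t(r,G)$ for the largest size of a coclique containing $r$. A vertex is \emph{dominating} if it is adjacent to all other vertices. An element acts \emph{fixed-point freely} on a module if it fixes no non-zero vector. Signs $\pm$ are identified with $\pm1$, and $\PSL^+_n=\PSL_n$, $\PSL_n^-=\PSU_n$; similarly for $\SL_n^\pm$ and $\GL_n^\pm$.

For an integer $a$ with $|a|\geq2$, let $R_i(a)$ be the set of odd primes modulo which $a$ has multiplicative order $i$. By Zsigmondy's theorem \cite{Zs}, $R_i(a)\neq\emptyset$ for $i\geq3$ unless $(a,i)=(2,6)$ or $(-2,3)$.

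Our starting point is the following result of Vasil'ev \cite{V05}, in the form given in \cite[Theorem~1]{VG}.

\begin{theorem}\label{thm:vas}
Let $H$ be a group such that $t(H)\geq3$ and $\Gamma(H)$ has no dominating vertex, and let $K$ be the soluble radical of $H$. Then $S\trianglelefteq H/K\leq\Aut(S)$ for some non-abelian simple group $S$. Every coclique of size at least $3$ in $\Gamma(H)$ contains at most one prime dividing $|H|/|S|$. In particular, $t(S)\geq t(H)-1$.
\end{theorem}

In this situation we call a prime in $\pi(H)$ \emph{bad} if it divides $|H|/|S|$, and \emph{good} otherwise. The graph $\Gamma(S)$ is a subgraph of $\Gamma(H)$, and the two graphs induce the same graph on the good primes. For $r\in\pi(S)$ it follows that
\begin{equation}\label{eq:t}
\begin{aligned}
t(r,H)&\leq t(r,S)+1,\\
t(r,H)&\leq t(r,S)\quad\text{if $r$ is adjacent to every prime in $\pi(H)\setminus\pi(S)$.}
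\end{aligned}
\end{equation}

To find edges at primes dividing $|K|$ we use a standard result of Hall--Higman type; see \cite[(36.2)]{Asch}.

\begin{lemma}\label{lem:HH}
Let $p,r,s$ be distinct primes, and let $x$ be an automorphism of order $r$ of a $p$-group $U$. If $V$ is a faithful module for $U{:}\langle x\rangle$ in characteristic $s$, then $x$ fixes a non-zero vector of $V$, except possibly when $p=2$, $r$ is a Fermat prime and $U$ is non-abelian.
\end{lemma}

If $P$ is a proper parabolic subgroup of a simple group of Lie type in characteristic $p$, then $C_P(O_p(P))\leq O_p(P)$. So every element of $P$ of prime order $r\neq p$ acts non-trivially on $O_p(P)$.

\begin{lemma}\label{lem:rad}
In the setting of Theorem~\ref{thm:vas}, let $s\in\pi(K)$ and $r\in\pi(S)\setminus\{s\}$. Then $r$ and $s$ are adjacent in $\Gamma(H)$ in each of the following cases.
\begin{itemize}
\item[(i)] $S$ has an elementary abelian section of order $r^2$ if $r$ is odd, or of order $8$ if $r=2$.
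\item[(ii)] $r$ is good, and some $x\in S$ of order $r$ normalises but does not centralise a $p$-subgroup $U$ of $S$, where $p\notin\{r,s\}$, and either $p$ is odd or $r$ is not a Fermat prime.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $r$ and $s$ are non-adjacent. Let $Q$ be a Sylow $s$-subgroup of $K$ and $V=\Omega_1(Z(Q))$. By the Frattini argument, $N_H(Q)$ has a subgroup $N$ containing $K_0=N_K(Q)$ with $N/K_0\cong S$. Every element of order $r$ in $N$ acts fixed-point freely on $V$. Hence the Sylow $r$-subgroups of $N$ are cyclic or generalised quaternion, which excludes (i).

Assume (ii). The normal subgroup $C_N(V)$ has order prime to $r$, so it lies in $K_0$. Let $P$ be a Sylow $p$-subgroup of the preimage of $U$ in $N$. Since $r$ does not divide $|K_0|$, the Frattini argument gives an element $y\in N_N(P)$ of order $r$ such that $P\langle y\rangle$ maps onto $U\langle x\rangle$. Then $y$ acts non-trivially on $U$, and hence on $P/C_P(V)$. This contradicts Lemma~\ref{lem:HH}.
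\end{proof}

\begin{remark}\label{rem:top}
If $K\neq1$, then $H$ has a chief factor of the form $V=K/K_1$, which we call a \emph{top factor}. It is a module for $S$ in some bad characteristic $s$. If an element of $S$ of prime order $r\neq s$ fixes a non-zero vector of $V$, then $r$ and $s$ are adjacent in $\Gamma(H)$. To find such a vector, we may extend scalars and pass to an irreducible submodule.
\end{remark}

We next recall the adjacency criteria of Vasil'ev and Vdovin; see \cite[Sections~2--4]{VV05} and \cite[Propositions~2.4 and~2.5]{VV11}. Let $q$ be a power of a prime $p$.

First let $S=\PSL_m^\delta(q)$ with $m\geq25$. The non-empty sets $R_i(\delta q)$ with $i\leq m$ are called \emph{classes}, and a prime in $R_i(\delta q)$ has \emph{index} $i$. Together with $2$ and $p$, the classes make up $\pi(S)$. The following statements hold.
\begin{itemize}
\item[(A1)] Distinct primes of indices $2\leq i\leq j$ are non-adjacent if and only if $i+j>m$ and $i\nmid j$.
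\item[(A2)] Each prime in $\{2,p\}\cup R_1(\delta q)$ is adjacent to all other primes except possibly those of index $m-1$ or $m$. The prime $p$ is adjacent to no prime of index $m-1$ or $m$.
\item[(A3)] If $S=\PSU_m(2)$, then $3$ is adjacent to the primes of index $m-1$ if and only if $3\nmid m$, and to those of index $m$ if and only if $9\mid m$.
\end{itemize}

\begin{lemma}\label{lem:A}
Let $S=\PSL_m^\delta(q)$ with $m\geq25$. Then $t(r,S)\leq3$ for $r\in\{2,p\}\cup R_1(\delta q)$. If $r$ has index $i\geq2$, then $t(r,S)=\min\{i,\lceil m/2\rceil\}$, and this value is attained by a coclique whose other members have indices greater than $m/2$.
\end{lemma}

\begin{proof}
The first claim follows from (A2). The $\lceil m/2\rceil$ classes of index greater than $m/2$ are cliques with no edges between them. If $2\leq i\leq m/2$, then the non-neighbours of $r$ form exactly $i-1$ of these classes, namely those with index in $(m-i,m]$ not divisible by $i$. The second claim follows.
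\end{proof}

Now let $S$ be $\mathrm{PSp}_{2m}(q)$, $\Omega_{2m+1}(q)$ or $\POm_{2m}^\delta(q)$ with $m\geq16$. Here the \emph{classes} are the non-empty sets $R_e(q)$ contained in $\pi(S)$. For $r\in R_e(q)$ put $e(r)=e$ and
\[
(\eta(r),\sigma(r))=\begin{cases}(e,+)&\text{if $e$ is odd,}\\ (e/2,-)&\text{if $e$ is even.}\end{cases}
\]
Every class has $\eta\leq m$. At most two classes have a given odd value of $\eta$, and at most one has a given even value. For $l>3$, the set $R_e(q)$ with $\eta=l\leq m$ is a class, except when $S=\POm^\delta_{2m}(q)$, $l=m$ and $\sigma\neq\delta$. Adjacency between distinct primes $r,s\notin\{2,p\}$ depends only on their classes. If $\eta(r)\leq\eta(s)$, then the following statements hold.
\begin{itemize}
\item[(B1)] They are adjacent if $\eta(r)+\eta(s)<m$ or $e(s)/e(r)$ is an odd integer.
\item[(B2)] They are non-adjacent if $\eta(r)+\eta(s)>m$ and $e(s)/e(r)$ is not an odd integer.
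\item[(B3)] They are adjacent if $\eta(r)+\eta(s)=m$, except possibly when $S=\POm_{2m}^\delta(q)$ and $\sigma(r)\sigma(s)\neq\delta$.
\end{itemize}
The primes $2$ and $p$ are adjacent to all other primes except possibly those with $\eta\geq m-1$. By \cite{VV11},
\begin{equation}\label{eq:tS}
\lfloor(3m+1)/4\rfloor\leq t(S)\leq\lfloor(3m+5)/4\rfloor .
\end{equation}

\begin{lemma}\label{lem:B}
Let $S$ be symplectic or orthogonal as above. Then $t(2,S)\leq4$ and $t(p,S)\leq 4$. If $\eta(r)=h<m/2$, then $t(r,S)\leq\lfloor3h/2\rfloor+2$. If moreover $3h\leq m<4h$, then $t(r,S)\leq\lfloor3h/2\rfloor+1$.
\end{lemma}

\begin{proof}
Classes are cliques, so it suffices to count classes of non-neighbours. At most three classes have $\eta\geq m-1$, which proves the first claim.

If $S\neq\POm_{2m}^\delta(q)$, then the non-neighbours of $r$ have $m-h<\eta\leq m$. This allows at most $h+\lceil h/2\rceil\leq\lfloor3h/2\rfloor+1$ classes. If $S=\POm_{2m}^\delta(q)$, then they lie in at most $\lfloor 3h/2\rfloor-1$ classes with $m-h<\eta<m$, at most one class with $\eta=m$, and at most one class with $\eta=m-h$. This proves the second claim.

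Suppose that $3h\leq m<4h$. If $R_{3e(r)}(q)$ is a class, then it is among those just counted, but it is adjacent to $r$ by (B1). Otherwise $S=\POm_{2m}^\delta(q)$, $m=3h$ and $\sigma(r)=-\delta$. Then the only class with $\eta=m-h=2h$ is adjacent to $r$ by (B3). In both cases the count drops by one.
\end{proof}

For each of the above classical groups $S$, call $r\in\pi(S)$ \emph{small} if $r\in\{2,p\}$, or $r$ has index at most $m/2$ (linear and unitary groups), or $\eta(r)<m/2$ (symplectic and orthogonal groups).

\begin{lemma}\label{lem:small}
Every small prime satisfies the hypothesis of Lemma~\ref{lem:rad}(i). Every prime of $S$ outside one particular class divides the order of a proper parabolic subgroup.
\end{lemma}

\begin{proof}
The first claim is clear for $2$, $p$ and primes of index $1$. For any other small prime $r$, the natural module has two independent subspaces (mutually orthogonal and non-degenerate if there is a form), each supporting an element of order $r$.

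For the second claim, consider the stabilisers of a singular point and of a maximal totally singular subspace, or just of a point if $S$ is linear. Their orders are divisible by all primes outside the following class: $R_m(q)$ for $\PSL_m(q)$; $R_j(-q)$ with $j\in\{m-1,m\}$ odd for $\PSU_m(q)$; $R_{2m-2}(q)$ for $\POm^+_{2m}(q)$; and $R_{2m}(q)$ for the other groups.
\end{proof}

For the rest of the paper, put
\[
L=\PSL_n^\eps(2)\ \text{ with }n\geq27,\qquad R_i=R_i(2\eps),
\]
and let $W$ be the natural module for $\SL_n^\eps(2)$ over $\overline{\mathbb F}_2$. The group $\Out(L)$ has order $2$ unless $\eps=-$ and $3\mid n$, in which case it is $\mathrm{Sym}_3$. Up to conjugacy, $\Aut(L)$ therefore has a unique subgroup $L.2$.

An element of order $r\in R_j$ with $j\in\{n-1,n\}$ lifts uniquely to an element of order $r$ in $\SL_n^\eps(2)$. Its eigenvalues on $W$ are
\begin{equation}\label{eq:eig}
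\zeta^{(2\eps)^i}\quad(0\leq i<j),\qquad\text{together with $1$ if $j=n-1$,}
\end{equation}
where $\zeta$ is a primitive $r$th root of unity. If $j$ is odd, then $-1$ is not a power of $2\eps$ modulo $r$, so no two of these eigenvalues are mutually inverse.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(i)] $\Gamma(L.2)$ is obtained from $\Gamma(L)$ by joining $2$ to every prime in $R_j$, where $j$ is the even member of $\{n-1,n\}$.
\item[(ii)] If $\eps=-$ and $n\equiv3\pmod 6$, then $3$ is dominating in $\Gamma(G)$ whenever $\PGU_n(2)\leq G\leq\Aut(L)$.
\item[(iii)] Let $G\in\{L,L.2\}$. Then $\Gamma(G)$ has no dominating vertex, and $t(r,G)=\min\{i,\lceil n/2\rceil\}$ for $r\in R_i$ with $2\leq i\leq n$. Exactly five vertices satisfy $t(r,G)\leq6$. The vertices with $t(r,G)\leq3$ are $2,3,7$ if $\eps=+$, and $2,3$ if $\eps=-$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every new edge contains $2$. Some involution in $L.2\setminus L$ centralises a subgroup $\mathrm{Sp}_{2\lfloor n/2\rfloor}(2)$ of $L$ \cite[Section~19]{AS}, which gives the stated edges. Elements of $L.2\setminus L$ invert the multiset of eigenvalues \eqref{eq:eig}, so they centralise no element of order $r\in R_j$ with $j\in\{n-1,n\}$ odd.

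(ii) The group $\PGU_n(2)$ has tori of orders $2^{n-1}-1$ and $(2^n+1)/3$, both divisible by $3$. Now apply (A2).

(iii) This follows from (i), (A1)--(A3) and Lemma~\ref{lem:A}. Indeed, the sets $R_1,\dots,R_6$ are $\emptyset,\{3\},\{7\},\{5\},\{31\},\emptyset$ if $\eps=+$, and $\{3\},\emptyset,\emptyset,\{5\},\{11\},\{7\}$ if $\eps=-$.
\end{proof}

The remaining lemmas concern modules for $L$. For $0\leq k\leq n-1$, call a prime $r\in R_{n-1}\cup R_n$ \emph{$k$-singular} if some $k$ of the eigenvalues \eqref{eq:eig} have product $1$. Equivalently, the elements of order $r$ fix a non-zero vector of $\Lambda^kW$. For $\eps=+$, condition $(*)$ says precisely that a $k$-singular prime exists for every $k$.

\begin{lemma}\label{lem:sing}
\begin{itemize}
\item[(i)] If $n$ is odd, then every $r\in R_{n-1}$ is $k$-singular for all $k$.
\item[(ii)] If $3$ divides both $n$ and $k$, then every $r\in R_n$ is $k$-singular.
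\item[(iii)] If $\eps=+$ and $6\mid n$, then $(*)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\in R_j$. If $d>1$ divides $j$, then the powers of $2\eps$ modulo $r$ split into cosets of the subgroup of order $d$, and each coset has sum $0$. So the non-trivial eigenvalues split into $d$-sets with product $1$. Taking $d=2$ and using the eigenvalue $1$ gives (i). Taking $d=3$ gives (ii).

If $6\mid n$ and $r\in R_n$, then the eigenvalues split into $6$-sets, each having subsets with product $1$ of sizes $0,2,3,4$ and $6$. So $r$ is $k$-singular for $2\leq k\leq n-2$. The primes in $R_{n-1}$ are $k$-singular for $k=1$ and $k=n-1$.
\end{proof}

The next lemma uses the weight argument that is standard in this subject; compare \cite{Z10}.

\begin{lemma}\label{lem:char2}
Let $V$ be a non-zero $L$-module in characteristic $2$. There exists $k\in\{0,\dots,n-1\}$ such that, for every $k$-singular prime $r$, the elements of order $r$ fix a non-zero vector of $V$. If $\eps=-$ and $3\mid n$, then $k$ may be taken to be divisible by $3$.
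\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible over $\overline{\mathbb F}_2$. By Steinberg's theorem, it is the restriction of an irreducible $\SL_n(\overline{\mathbb F}_2)$-module with $2$-restricted highest weight. By the theorem of Suprunenko and Premet \cite{Pr}, this module has the same set of weights as the corresponding module in characteristic $0$. Its weights therefore include a minimal dominant weight, that is, $0$ or a fundamental weight. So they include all weights of $\Lambda^kW$ for some $k$, which proves the first claim. A scalar $z\in\SL_n^\eps(2)$ acts on $V$ as $z^k$ and must act trivially, which proves the second.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $V$ be a non-zero $L$-module in odd characteristic $s$, and let $r\neq s$ be prime. Suppose that either $\eps=+$ and $r\in R_{n-2}\cup R_{n-1}$, or $\eps=-$, $n$ is odd and $r\in R_{n-1}$. Then some element of order $r$ fixes a non-zero vector of $V$.
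\end{lemma}

\begin{proof}
We may assume that $V$ is faithful. Some element of order $r$ normalises but does not centralise an abelian $2$-subgroup $U$. For $\eps=+$, take $U$ to be the unipotent radical of a point stabiliser. For $\eps=-$, take the centre of the unipotent radical of the stabiliser of a maximal totally isotropic subspace; this is the module of Hermitian matrices for $\SL_{(n-1)/2}(4)$. Now apply Lemma~\ref{lem:HH}.
\end{proof}

The final lemma is close to results of Tiep and Zalesski \cite{TZ08,TZ22} on minimal polynomials. We give a direct proof, using their method of restricting Brauer characters to a torus.

\begin{lemma}\label{lem:char3}
Let $n$ be odd, and put $N=(2^n-\eps)/(2-\eps)$. Then $N$ is prime if and only if $L$ has a non-zero module in characteristic $3$ on which every element of prime order $r\in R_n$ acts fixed-point freely.
\end{lemma}

\begin{proof}
Suppose that $N$ is prime. Then $n$ is prime, $L=\SL_n^\eps(2)$ and $R_n=\{N\}$. It suffices to reduce modulo $3$ a character of degree $N-1$ with value $-1$ on the elements of order $N$. For $\eps=+$, take the permutation character on non-zero vectors minus the trivial character. For $\eps=-$, the group $\mathrm{GU}_n(2)$ has the Weil character $g\mapsto-(-2)^{\dim\ker(g-1)}$ \cite{Ge}. Take the character afforded by the fixed space of the centre.

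Conversely, let $V$ be such a module. We may assume that it is irreducible over $\overline{\mathbb F}_3$, and it is clearly non-trivial. Let $\varphi$ be an irreducible Brauer character of $X=\GL_n^\eps(2)$ lying over $V$. Its restriction to $\SL_n^\eps(2)$ is a sum of conjugates of the Brauer character of $V$, so it has the same fixed-point property.

Let $T<X$ be a cyclic maximal torus of order $2^n-\eps$, and let $A\leq\SL_n^\eps(2)$ be its Hall $3'$-subgroup. Write $A=A_1\times A_2$, where $A_1\neq1$ is the Hall $R_n$-subgroup. The elements of $A\setminus A_2$ are regular semisimple.

By \cite{BM}, the union $\mathcal E_3(X,g^*)$ of the Lusztig series whose labels have a given $3'$-part $g^*$ is a union of $3$-blocks. Hence, for some $g^*$, the character $\varphi$ is an integer combination of characters $\chi\in\mathcal E_3(X,g^*)$ restricted to $3$-regular elements. For regular $x\in T$ we have
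\[
\chi(x)=\sum_{\theta\in\mathrm{Irr}(T)}\langle\chi,R_T^\theta\rangle\,\theta(x)
\]
by \cite[(7.6.2)]{DL}. The coefficients are constant on $N_X(T)$-orbits. They vanish unless $\theta|_A$ lies in a single $N_X(T)$-orbit $O\subseteq\mathrm{Irr}(A)$, which is determined by $g^*$. Note that $|O|\leq n$ and that all members of $O$ have the same kernel. With $\psi=\sum_{\theta\in O}\theta$, we obtain
\[
\varphi=c\psi\quad\text{on }A\setminus A_2
\]
for some integer $c$. (If no conjugate of $g^*$ lies in the torus dual to $T$, take $c=0$ and $O=\{1\}$.)

Write the irreducible characters of $A$ as $\alpha\otimes\beta$, with $\alpha\in\mathrm{Irr}(A_1)$ and $\beta\in\mathrm{Irr}(A_2)$. Since $\varphi|_A-c\psi$ vanishes outside $A_2$, the multiplicity $\mu(\beta)$ of $\alpha\otimes\beta$ in it does not depend on $\alpha$. By hypothesis, $\alpha\otimes\beta$ occurs in $\varphi|_A$ only if $\alpha$ is faithful.

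Suppose that the members of $O$ are non-trivial on $A_1$. Then $g^*$ is regular, and $\mathcal E_3(X,g^*)$ consists of the irreducible characters $\pm R_T^\theta$ with $\theta|_A\in O$. These agree on $3$-regular elements, have degree $D=|X|_{2'}/|T|>n$, and equal $\pm\psi$ on $A\setminus A_2$. So we may take $|c|=\varphi(1)/D$. Taking $\alpha=1$ above shows that $\mu=0$. Hence $\varphi(1)=c|O|\leq n\varphi(1)/D$, which is absurd.

So the members of $O$ are trivial on $A_1$. Taking $\alpha=1$ now gives
\[
\varphi|_A=-c\sum_{\alpha\neq1}\alpha\otimes\psi|_{A_2}.
\]
Thus every non-trivial $\alpha$ occurs and so is faithful, whence $|A_1|$ is prime. Moreover, all constituents of $\varphi|_{A_2}$ have the same kernel. So an element of $A_2$ that fixes a non-zero vector acts trivially.

Suppose that $n$ is composite, and let $d\geq7$ be its largest proper divisor. Then $A_2$ contains an element $y$ of prime order $r\in R_d$. As $d$ is odd, $r$ is not a Fermat prime. The element $y$ is a scalar in a field extension subgroup $\GL^\eps_{n/d}(2^d)$, where $n/d\geq3$, so it lies in a proper parabolic subgroup. By Lemma~\ref{lem:HH} it fixes a non-zero vector of $V$. It therefore acts trivially, which is impossible because $L$ is simple. Hence $n$ is prime, $A_2=1$, and $N=|A_1|$ is prime.
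\end{proof}

\section{Proofs of Theorems \ref{thm:odd}, \ref{thm:even} and \ref{thm:spor} --- The unrecognisable groups}

We use the usual construction. Let $G$ be almost simple and $s\in\pi(G)$. Suppose that the socle of $G$ contains every element whose order is a prime non-adjacent to $s$ and different from $s$. Suppose also that the socle has a finite non-zero module in characteristic $s$ on which all these elements act fixed-point freely. If $V$ is the module induced to $G$, then $\Gamma(V^j{:}G)=\Gamma(G)$ for all $j\geq1$, so $G$ is unrecognisable. In particular, this applies whenever $s$ is dominating.

\subsection{The cases with socle $L$ and $n$ odd}
If $G=L$ and $N=(2^n-\eps)/(2-\eps)$ is prime, then $N$ is the only non-neighbour of $3$, and we use the module from Lemma~\ref{lem:char3}.

If $G=L.2$, and either $\eps=+$ or $3\nmid n$, then $L=\SL_n^\eps(2)$. By Lemma~\ref{lem:G}(i), the non-neighbours of $2$ are the primes in $R_n$, and we use the natural module.

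If $\eps=-$, $3\mid n$ and $G\geq\PGU_n(2)$, then $3$ is dominating by Lemma~\ref{lem:G}(ii). This covers all groups in Theorem~\ref{thm:odd} other than those in (i)--(iii).

\subsection{The cases with socle $\PSL_n(2)$ and $n$ even}
If $G=L.2$, then the non-neighbours of $2$ are the primes in $R_{n-1}$. As $n-1$ is odd, none of them is $2$-singular, and we use $\Lambda^2\mathbb F_2^n$. If $G=L$ and $(*)$ fails for $k$, then we use $\Lambda^k\mathbb F_2^n$.

We check that $(*)$ fails for $n=62$ and $k=3$. Here $R_{61}=\{2^{61}-1\}$, and $R_{62}=\{r\}$ with $r=(2^{31}+1)/3$. A sum of two or three distinct powers $2^i$ with $i\leq60$ is positive and less than $2^{61}-1$.

Modulo $r$, a sum of three distinct powers $2^i$ with $i\leq 61$ is congruent to an integer $x$ of the form $\pm2^a$ or $\pm2^a\pm2^b\pm2^c$, where $30\geq a>b>c\geq0$. Thus $0<|x|<3r$, and the binary expansion of $|x|$ has at most three blocks of consecutive ones. The expansions of $r$ and $2r$ have fifteen such blocks, so $r\nmid x$.

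\subsection{The cases with sporadic socle}
Twelve sporadic groups $S$ have $\Aut(S)=S.2\neq S$, and we read their prime graphs from \cite{Atlas}. For $S=\mathrm M_{12}$, $\mathrm{He}$, $\mathrm{Fi}_{22}$ and $\mathrm{HN}$ we have $\Gamma(S.2)=\Gamma(S)$. Moreover,
\[
\Gamma(\mathrm{Suz}.2)=\Gamma(\mathrm{Fi}_{22})\qquad\text{and}\qquad\Gamma(\mathrm J_3.2)\cong\Gamma(\mathrm{HS}.2)=\Gamma(\mathrm{McL}).
\]
These seven groups are therefore unrecognisable by \cite[Theorem~1.1]{LP}.

In $\Gamma(\mathrm J_2.2)$ and $\Gamma(\mathrm{McL}.2)$ the vertex $2$ is dominating. In $\Gamma(\mathrm M_{22}.2)$ the only non-neighbour of $2$ is $11$. Since $2$ has order $10$ modulo $11$, elements of order $11$ act fixed-point freely on a faithful $10$-dimensional $\mathbb F_2\mathrm M_{22}$-module. This leaves only $\Aut(\ON)$ and $\mathrm{Fi}_{24}$.

\section{Proofs of Theorems \ref{thm:odd}, \ref{thm:even} and \ref{thm:spor} --- The recognisable groups}

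The main step for the linear and unitary groups is the following proposition, which holds for both parities of $n$.

\begin{proposition}\label{prop:main}
Let $G\in\{L,L.2\}$, and let $H$ be a group with $\Gamma(H)\cong\Gamma(G)$. Then Theorem~\ref{thm:vas} applies to $H$ with $S\cong L$. Moreover, $\pi(H)=\pi(L)$, and $t(s,H)\leq3$ for every bad prime $s$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:main}}
By Lemma~\ref{lem:G}(iii), Theorem~\ref{thm:vas} applies and $t(H)=\lceil n/2\rceil\geq14$. Call a vertex $r$ of $\Gamma(H)$ \emph{low} if $t(r,H)\leq6$. By the same lemma,
\begin{equation}\label{eq:five}
\Gamma(H)\text{ has exactly five low vertices.}
\end{equation}
We have $t(S)\geq13$. By \cite{VV11}, sporadic groups have $t\leq11$ and exceptional groups have $t\leq12$. So $S$ is alternating, or linear or unitary of dimension $m\geq25$, or symplectic or orthogonal of rank $m\geq16$.

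\subsubsection{The sub-case $S=\mathrm{Alt}_m$}
Since $|\pi(S)|\geq13$, we have $m\geq41$. Let $r$ be one of the six primes $2,3,5,7,11,13$. Every non-neighbour of $r$ in $\Gamma(S)$ lies in the interval $(m-13,m]$. At most five of the thirteen integers in this interval are coprime to $6$, so $t(r,S)\leq6$.

Every prime in $\pi(H)\setminus\pi(S)$ divides $|K|$, and so is adjacent to $r$ by Lemma~\ref{lem:rad}(i). By \eqref{eq:t} all six primes are low, contrary to \eqref{eq:five}.

\subsubsection{The field of $S$}
From now on $S$ is classical over a field of order $q=p^f$. Suppose that a prime $l\geq5$ divides $f$, and write $q=q_1^l$. Take $p$, a prime divisor of $q_1^2-1$, and one prime from each of
\[
R_4(q_1),\quad R_l(q_1),\quad R_{2l}(q_1),\quad R_{4l}(q_1).
\]
These six distinct primes divide $p(q^4-1)$, so they satisfy $t(r,S)\leq5$ by Lemmas~\ref{lem:A} and~\ref{lem:B}. By \eqref{eq:t} they are all low, a contradiction.

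Hence every prime dividing $|\Out(S)|$ divides $|S|$, so $\pi(H)\setminus\pi(S)\subseteq\pi(K)$. Lemmas~\ref{lem:rad}(i) and~\ref{lem:small} and \eqref{eq:t} now give
\begin{equation}\label{eq:small}
t(r,H)\leq t(r,S)\quad\text{for every small prime }r.
\end{equation}

Suppose that $S=\PSL_m^\delta(q)$ with $q>2$. Then $p$, a prime divisor of $q^2-1$, and one prime from each $R_i(\delta q)$ with $3\leq i\leq6$ are six low vertices.

Suppose that $S$ is symplectic or orthogonal with $q>3$. Then $q^2-1$ has two distinct prime divisors. These, together with $p$ and one prime from each of $R_3(q)$, $R_4(q)$ and $R_6(q)$, are six low vertices.

Both conclusions contradict \eqref{eq:five}. So $q=2$ if $S$ is linear or unitary, and $q\leq3$ otherwise.

\subsubsection{The bad primes}
We claim that every bad prime $s$ satisfies
\begin{equation}\label{eq:bad}
t(s,H)\leq\begin{cases}3&\text{if $S$ is linear or unitary,}\\4&\text{otherwise.}\end{cases}
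\end{equation}
For $s\in\{2,3\}$ this follows from \eqref{eq:small} and Lemmas~\ref{lem:A} and~\ref{lem:B}. Any other bad prime divides $|K|$ and differs from $p$, since $\Out(S)$ is a $\{2,3\}$-group.

Consider a coclique of size at least $3$ containing such a prime $s$, and let $r$ be another member. Then $r$ is good by Theorem~\ref{thm:vas}, and it is not small by Lemma~\ref{lem:rad}(i). By Lemmas~\ref{lem:rad}(ii) and~\ref{lem:small}, either $r$ lies in the exceptional class of Lemma~\ref{lem:small}, or $r$ is a Fermat prime.

In the latter case, either the index of $r$ is a power of $2$ in $(m/2,m]$, or $\eta(r)$ is a power of $2$ in $[m/2,m]$, according to the type of $S$. This allows one further class for linear and unitary groups, and at most two for the other groups. Since classes are cliques, \eqref{eq:bad} follows. In particular, all bad primes are low.

\subsubsection{The sub-case $S$ symplectic or orthogonal}
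As $q\leq3$, each of $2,3,5,7$ lies in $\{2,p\}$ or has $\eta\leq3$. So these primes have $t(r,S)\leq6$ and are low. By \eqref{eq:five}, at most one other prime is bad. A coclique of maximal size in $\Gamma(S)$ avoids $2,3,5,7$, so it contains at most one bad prime. Hence $t(H)\geq t(S)-1$.

Put $k=\lfloor n/2\rfloor\geq13$. In $\Gamma(G)$ choose primes of indices $k,k-1,k-2$ and $2k,2k-2,2k-4$. Let $u_1,u_2,u_3$ and $w_1,w_2,w_3$ be the corresponding vertices of $\Gamma(H)$. By (A1), the $u_i$ are pairwise adjacent, and $u_i$ is adjacent to $w_j$ if and only if $i=j$. By Lemma~\ref{lem:G}(iii) and \eqref{eq:tS}, each of these six vertices $v$ satisfies
\begin{equation}\label{eq:lower}
t(v,H)\geq k-2\geq\max\{11,\ t(H)-3\}\geq\max\{11,\ \lfloor(3m+1)/4\rfloor-4\}.
\end{equation}
In particular, they are good and differ from $2$ and $p$, and they have the same adjacencies in $\Gamma(S)$.

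We claim that $\eta(u_i)\leq m/3$ for some $i$. Suppose not. The $u_i$ lie in distinct classes, because the $w_j$ distinguish them. So after renumbering we have $\eta(u_1)<\eta(u_2)$. Note that if $\eta(r)>m/3$, then $e(s)/e(r)$ cannot be an odd integer greater than $1$ for any $s\in\pi(S)$. Since $u_1$ is adjacent to $u_2$ but not to $w_2$, (B1) and (B2) give
\[
\eta(u_1)+\eta(u_2)\leq m\leq\eta(u_1)+\eta(w_2).
\]
Thus $\eta(w_2)\geq\eta(u_2)$ and $\eta(u_2)+\eta(w_2)>m$. As $u_2$ and $w_2$ are adjacent, (B2) forces them into the same class. But $u_1$ is adjacent to only one of them. This contradiction proves the claim.

Choose $u=u_i$ with $h=\eta(u)\leq m/3$. By \eqref{eq:small}, the lower bound \eqref{eq:lower} also holds for $t(u,S)$. We compare it with Lemma~\ref{lem:B}.

If $m\geq4h$, then $3h-4\leq\lfloor3h/2\rfloor+2$. So $h\leq4$ and $t(u,S)\leq8$, contrary to \eqref{eq:lower}.

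If $3h\leq m<4h$, then
\[
\max\{11,\ \lfloor(9h+1)/4\rfloor-4\}\leq\lfloor3h/2\rfloor+1 .
\]
The first term forces $h\geq7$. For $h=7$ the second term gives $12\leq11$. For $h\geq8$ it gives $(9h-2)/4-4\leq 3h/2+1$, that is, $h\leq22/3$. Both are impossible, so $S$ is neither symplectic nor orthogonal.

\subsubsection{The sub-case $S=\PSL_m^\delta(2)$}
The prime $2$ and the four primes of index at most $6$ are low by \eqref{eq:small}. By \eqref{eq:five} there are no other low vertices, so every bad prime is one of these five. Hence $\pi(H)=\pi(S)$, and every prime of index at least $7$ is good. By Lemma~\ref{lem:A}, such a prime satisfies $t(r,H)=t(r,S)$.

Now count the vertices $r$ with $t(r,H)=11$. Computing in $S$ and in $G$ gives $|R_{11}(2\delta)|=|R_{11}(2\eps)|$. Since
\[
R_{11}(2)=\{23,89\}\qquad\text{and}\qquad R_{11}(-2)=\{683\},
\]
we have $\delta=\eps$. Finally, $|\pi(S)|=|\pi(L)|$, and $|\pi(\PSL_m^\eps(2))|$ increases strictly with $m$ for $m\geq6$ by Zsigmondy's theorem. So $m=n$. Together with \eqref{eq:bad}, this proves Proposition~\ref{prop:main}. \qed

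\subsection{The case $G=L$}
Suppose that $G=L$ is as in Theorem~\ref{thm:odd}(i) or (ii), or that $G=\PSL_n(2)$ with $n$ even and $(*)$ holds. Let $\Gamma(H)\cong\Gamma(L)$. By Proposition~\ref{prop:main}, $\Gamma(L)$ is a spanning subgraph of $\Gamma(H)$. The two graphs have equally many edges, so they are equal.

Suppose that $K\neq1$, and let $V$ be a top factor, of characteristic $s$. Then $t(s,L)\leq3$, so either $s\in\{2,3\}$, or $s=7$ and $\eps=+$. In each case Remark~\ref{rem:top} yields an edge of $\Gamma(H)$ that is absent from $\Gamma(L)$.
\begin{itemize}
\item Let $s=2$. For every $k$ there is a $k$-singular prime, by Lemma~\ref{lem:sing}(i) or by $(*)$. So Lemma~\ref{lem:char2} joins $2$ to a prime in $R_{n-1}\cup R_n$.
\item Let $s=7$. Choose $j\in\{n-2,n-1\}$ not divisible by $3$. Lemma~\ref{lem:odd} joins $7$ to the primes in $R_j$.
\item Let $s=3$, and suppose that $n$ is even, or that $\eps=-$ and $3\mid n$. Lemma~\ref{lem:odd} joins $3$ to the primes in $R_{n-1}$.
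\item Let $s=3$ in the remaining cases. Then $n$ is odd, and Lemma~\ref{lem:char3} joins $3$ to a prime in $R_n$.
\end{itemize}
By (A1)--(A3), none of these edges lies in $\Gamma(L)$. So $K=1$ and $L\leq H\leq\Aut(L)$. By Lemma~\ref{lem:G}, every proper overgroup of $L$ in $\Aut(L)$ has a larger prime graph. Hence $H=L$. With Section~3 and Lemma~\ref{lem:sing}(iii), this completes the proof of Theorem~\ref{thm:even}.

\subsection{The case $G=\PSU_n(2).2$ with $n\equiv3\pmod6$}
Let $\Gamma(H)\cong\Gamma(G)$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:G}(i), $\Gamma(H)$ is obtained from $\Gamma(L)$ by adding exactly $|R_{n-1}|$ edges. Only two of its vertices satisfy $t(r,H)\leq3$, and $2$ and $3$ are such vertices. So every bad prime is $2$ or $3$.

Suppose that $K\neq1$, and let $s$ be the characteristic of a top factor. If $s=2$, then Lemmas~\ref{lem:sing} and~\ref{lem:char2} join $2$ to every prime in $R_{n-1}\cup R_n$, which adds too many edges.

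Let $s=3$. Lemma~\ref{lem:odd} joins $3$ to every prime in $R_{n-1}$. If $9\mid n$, then $3$ is dominating by (A3), which is impossible. If $9\nmid n$, then Lemma~\ref{lem:char3} also joins $3$ to a prime in $R_n$, since $(2^n+1)/3$ is composite. By (A3), this again adds too many edges.

So $K=1$. By Lemma~\ref{lem:G}(ii), $H$ does not contain $\PGU_n(2)$, and $H\neq L$ by the edge count. Hence $H\cong L.2$. This completes the proof of Theorem~\ref{thm:odd}.

\subsection{The case $G=\Aut(\ON)$}
By \cite{Atlas}, $\Gamma(G)$ has vertex set $\{2,3,5,7,11,19,31\}$ and edges
\[
\{2,3\},\ \{2,5\},\ \{2,7\},\ \{2,11\},\ \{2,19\},\ \{3,5\}.
\]
So $t(G)=5$, there is one isolated vertex, and there is exactly one triangle. Exactly one vertex has degree greater than $2$. We call it the \emph{hub}; it is adjacent to every other non-isolated vertex.

Let $\Gamma(H)\cong\Gamma(G)$. Theorem~\ref{thm:vas} applies, so $t(S)\geq4$, and $\Gamma(S)$ has at most seven vertices and at most one triangle. Frobenius and $2$-Frobenius groups have $t\leq3$. So the Gruenberg--Kegel theorem (see \cite{Wi} or \cite[Theorem~2.1]{LP}) shows that $K$ is nilpotent and that every bad prime lies in the connected component containing $2$.

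\subsubsection{The candidates for $S$}
The group $\mathrm{Alt}_m$ has $t\leq3$ if $m\leq10$, and its graph has two triangles if $m\geq11$. By \cite{Atlas}, the sporadic candidates are $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm J_1$, $\mathrm{Ru}$, $\mathrm{Co}_2$ and $\ON$.

Now let $S$ be of Lie type over a field of order $q$ and characteristic $p$. By \cite{VV05,VV11}, the condition $t(S)\geq4$ leaves only the following groups.
\begin{itemize}
\item[(a)] $\PSL_m^\pm(q)$ with $m\geq7$; $\mathrm{PSp}_{2m}(q)$ and $\Omega_{2m+1}(q)$ with $m\geq4$; $\POm^\pm_{2m}(q)$ with $m\geq5$; $\mathrm F_4(q)$, $\mathrm E_6(q)$, ${}^2\mathrm E_6(q)$, $\mathrm E_7(q)$ and $\mathrm E_8(q)$.
\item[(b)] $\POm_8^-(q)$ with $q\geq3$, and ${}^2\mathrm F_4(q)$ with $q\geq8$.
\item[(c)] $\PSL_3^\pm(q)$ with $q>2$, ${}^2\mathrm B_2(q)$ and ${}^2\mathrm G_2(q)$.
\end{itemize}
In (a), the adjacency criteria show that $p$ and a prime divisor of $q^2-1$ are adjacent and have two common neighbours. These may be taken to have indices $4$ and $5$ in the linear and unitary cases, and to lie in $R_3(q)$ and $R_4(q)$ otherwise. This gives two triangles.

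In (b), the group ${}^2\mathrm F_4(q)$ has at least eight prime divisors \cite[Section~2]{LP}. For $q>3$, the subgroup $\Omega_4^+(q)\times\Omega_4^-(q)$ of $\Omega_8^-(q)$ shows that $p$, two prime divisors of $q^2-1$ and a prime in $R_4(q)$ form a clique. So only $\POm_8^-(3)$ remains from (b).

\subsubsection{The sub-case $t(S)=4$}
All remaining candidates other than ${}^2\mathrm G_2(q)$ and $\ON$ have $t(S)\leq4$. For these, a coclique $\rho$ of size $5$ in $\Gamma(H)$ consists of a prime $s\notin\pi(S)$ and four good primes.

Suppose that $S$ is sporadic. Then $s$ divides $|K|$, and $S$ contains a Frobenius group $2^3{:}7$. By Lemma~\ref{lem:rad}, neither $2$ nor $7$ lies in $\rho$. If $S=\mathrm M_{22}$, only three primes remain. Otherwise four remain, but they include the adjacent primes $3$ and $5$. Both are contradictions.

If $S=\POm_8^-(3)$, then again $s$ divides $|K|$. Lemma~\ref{lem:rad} excludes $2$, $3$ and $13$ from $\rho$, since $13$ divides the order of a proper parabolic subgroup. Only $5$, $7$ and $41$ remain, a contradiction.

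If $S$ is $\PSL_3^\pm(q)$ or ${}^2\mathrm B_2(q)$, then $s$ is adjacent to $p$. This follows from Lemma~\ref{lem:rad}(i) if $s$ divides $|K|$. Otherwise $H/K$ contains a field automorphism of order $s$, and this centralises an element of order $p$. The other primes of $S$ are covered by three cliques. For $\PSL_3^\pm(q)$ these are $\{3\}$, $R_3(\pm q)$ and the set of prime divisors of $q^2-1$ other than $3$. For ${}^2\mathrm B_2(q)$ they are the sets of prime divisors of $q-1$ and $q\pm\sqrt{2q}+1$. So $|\rho|\leq4$, a contradiction.

\subsubsection{The sub-case $S={}^2\mathrm G_2(q)$}
Here $q\geq27$, and an involution has centraliser $2\times\PSL_2(q)$. So $2$ has degree at least $3$ and is the hub. Since $|\Out(S)|$ is odd, the prime divisors of the coprime numbers $q\pm\sqrt{3q}+1$ are non-adjacent to $2$ in $\Gamma(H/K)$. The hub has only one non-neighbour, so $|K|$ is even. As $K$ is nilpotent, there is a top factor of characteristic $2$.

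By \cite[Theorem~1.1]{TZ22}, an element of $S$ of prime order $r\geq5$ has minimal polynomial of degree $r$ on every non-trivial irreducible module in characteristic $2$. In particular, it fixes a non-zero vector. So $2$ is adjacent to every other prime in $\pi(S)$. The isolated vertex of $\Gamma(H)$ is therefore bad, although it does not lie in the component containing $2$. This is a contradiction.

\subsubsection{The sub-case $S=\ON$}
Now $\pi(H)=\pi(S)$, and the edges of $\Gamma(S)$ are $\{2,3\}$, $\{2,5\}$, $\{2,7\}$ and $\{3,5\}$. So $2$ is the hub, and $\Gamma(H)$ is obtained by joining $2$ to exactly two of $11$, $19$ and $31$. In particular, $7$ is adjacent only to $2$. The Sylow $3$- and $7$-subgroups of $S$ are non-cyclic, so Lemma~\ref{lem:rad}(i) shows that $K$ is a $2$-group.

Suppose that $K\neq1$. Elements of orders $11$ and $31$ fix non-zero vectors in every irreducible $S$-module in characteristic $2$, by \cite[Section~4.7.1]{LP}. The same holds for elements of order $19$, because it already holds for the subgroup $\mathrm J_1$ of $S$.

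Indeed, if an element of order $19$ acted fixed-point freely on an irreducible $\mathrm J_1$-module in characteristic $2$, then the Frobenius subgroup $19{:}6$ would force the dimension to be divisible by $6$. The possible dimensions are $1$, $20$, $56$, $76$ and $120$ \cite{JLPW}. The modules of dimension $120$ lift to characteristic $0$, and an element of order $19$ has a $6$-dimensional fixed space on each of them \cite{Atlas}.

By Remark~\ref{rem:top}, the vertex $2$ is therefore dominating, a contradiction. So $K=1$. Since $\Gamma(H)\neq\Gamma(S)$, we conclude that $H\cong\Aut(\ON)$. This completes the proof of Theorem~\ref{thm:spor}.

\end{document}
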